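\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\VF{{\rm VF}}
\begin{document}
\title{Min-max relations for odd cycles on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Write $\nu_e(G)$ for the largest number of edge-disjoint odd cycles in a graph $G$ and
$\tau_e(G)$ for the least number of edges meeting all odd cycles.
We prove that $\tau_e(G)\le (2g+1)\nu_e(G)$ if $G$ embeds in the orientable surface of genus $g$ and
$g$ is sufficiently large. The factor $2g+1$ is optimal.
For the corresponding vertex parameters we prove $\tau(G)\le(2g+7)\nu(G)+g$ for all $g$, which is optimal up to a constant factor.
The previous bound, due to Conforti, Fiorini, Huynh, Joret and Weltge [SODA 2020], was $\tau(G)\le 19^{2g+1}\nu(G)$.
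\end{abstract}

\section{Introduction}

A packing of odd cycles is an obvious obstacle to making a graph bipartite by few deletions.
For a graph $G$, let $\nu(G)$ be the largest number of vertex-disjoint odd cycles and
$\tau(G)$ the least size of a set of vertices meeting all odd cycles (a transversal).
Define $\nu_e(G)$ and $\tau_e(G)$ in the same way with edges in place of vertices.
Then $\nu(G)\le\tau(G)$ and $\nu_e(G)\le\tau_e(G)$, and the question is how large the gaps can be.

For cycles of arbitrary length, Erd\H os and P\'osa~\cite{EP} bounded the transversal number by a function of the packing number.
For odd cycles there is no such function, even in the projective plane, as the Escher walls of Reed~\cite{Reed} show.
In the plane the bounds are linear. Kr\'al' and Voss~\cite{KV} proved the sharp inequality $\tau_e(G)\le2\nu_e(G)$.
For vertices, Fiorini, Hardy, Reed and Vetta~\cite{FHRV} proved $\tau(G)\le10\nu(G)$.
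The constant was lowered to $6$ by Kr\'al', Sereni and Stacho~\cite{KSS} and to $4$ by Puhlmann and Schlomberg~\cite{PS}.

Among surfaces, the problem is meaningful exactly on the orientable ones.
Kawarabayashi and Nakamoto~\cite{KN} showed that both transversal numbers are bounded in terms of the packing numbers on each of them.
Conforti, Fiorini, Huynh, Joret and Weltge~\cite{CFHJW} obtained $\tau(G)\le19^{2g+1}\nu(G)$ for orientable genus $g$.
Schlomberg, Thiele and Vygen~\cite{STV} showed that the fractional packing number is $O(g^2)\nu(G)$.
As far as we know, the optimal factor in the edge version was known only for the sphere, and in the vertex version for no surface.

We determine the optimal factor in the edge version for all but finitely many orientable surfaces.
If $g$ is large and $G$ embeds in the orientable surface of genus $g$, then
$$\tau_e(G)\le(2g+1)\,\nu_e(G)$$
(Corollary~\ref{cor-edge}). Equivalently, $\tau(G)\le(2g+1)\nu(G)$ if in addition $G$ has maximum degree at most three
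(Theorem~\ref{thm-main}). Equality is attained for every $g\ge1$ (Proposition~\ref{prop-lower}).
With no restriction on the degrees or on $g$, we prove
$$\tau(G)\le(2g+7)\,\nu(G)+g$$
(Theorem~\ref{thm-vertex}). It follows that the optimal factor in the vertex version lies between $2g+1$ and $5g/2+7$.

We do not improve the planar constant, and the vertex version with unbounded degrees is not settled exactly.
We expect $2g+1$ to be the answer there as well when $g$ is large. Our threshold on $g$ comes from Ramsey's theorem and is not optimized.

Several ingredients come from earlier work. Deadly faces and the greedy choice of a face with five vertices are from~\cite{KSS}.
The degree count in Lemma~\ref{lm-deadly} follows the primal-dual analysis of Goemans and Williamson~\cite{GW}.
Building cycles parallel to a shortest curve is a standard device, see~\cite{BMR,CFHJW}.
The case $\nu(G)=1$ is deduced from theorems of Slilaty~\cite{Sl} and of Fiedler, Huneke, Richter and Robertson~\cite{FHRR};
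Mohar and Schrijver~\cite{MS} extended the latter approximately to all nonorientable surfaces.
The main new step is Lemma~\ref{lm-route}. A bundle of paths sent through two crossing bands is permuted cyclically,
and three such passages can cancel. This produces more disjoint odd cycles than fit through any one of the bands.

\section{Notation}

Graphs may have loops and parallel edges, and {\em subcubic} means of maximum degree at most three.
As in~\cite{KSS}, our graphs are {\em signed}: every edge is odd or even, and a closed walk is {\em odd} if it uses odd edges an odd number of times.
Ordinary graphs are those with all edges odd. Replacing each even edge by a path of two odd edges
turns a signed graph into an ordinary one and changes none of the four parameters.

An {\em embedded graph} is a connected signed graph $G$ with a cellular embedding in a closed orientable surface $\Sigma$,
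whose genus is denoted by $g(G)$. A face is {\em odd} if its boundary walk is odd. The number of odd faces is even, and
the boundary of each contains an odd cycle. If a graph is drawn in the orientable surface of genus $g$,
then each component, with its cyclic orders of edges around the vertices, is an embedded graph, and the genera of the components sum to at most $g$.
Homology is taken modulo two, so a cycle is nonseparating if and only if its class is nonzero.
A graph drawn in $\Sigma$ with all its cycles separating is planar. We refer to~\cite{MT} for these facts.

The {\em nodes} of the graph $\VF(G)$ are the vertices and the faces of $G$. It has an edge for every angle of $G$, joining the vertex and the face of the angle.
It is cellularly embedded in $\Sigma$, and its faces correspond to the edges of $G$.
The word {\em vertex} is reserved for vertices of $G$, and $V(B)$ is the set of vertices incident with a set $B$ of edges of $\VF(G)$.
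A {\em noose} is a cycle of $\VF(G)$, and its {\em length} is its number of vertices.

We use two operations. Let $F$ be a tree in $\VF(G)$ whose leaves are faces.
To {\em merge along} $F$, split every vertex of $F$ at its angles in $F$. The surface stays the same, and
the faces of $F$ become one face whose parity is the sum of their parities.
To {\em cut along} a nonseparating noose $\beta$, cut $\Sigma$ along it and cap both holes. The genus drops by one, each vertex of $\beta$ is split in two, and
the faces of $\beta$ are replaced by two new faces, whose boundary walks are homotopic to $\beta$ in $\Sigma$.
The resulting embedded graph contains $G\setminus V(F)$ in the first case and $G\setminus V(\beta)$ in the second.

\subsection{Barriers}

Barriers will play the role that $T$-joins play in the plane.
Label the half-edges of an embedded graph $G$ with $0$ and $1$ so that the two halves of an edge differ exactly when the edge is odd.
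The set $Z$ of angles whose two half-edges have different labels is a {\em barrier}. We regard it as a set of edges of $\VF(G)$.
A {\em boundary} is a sum modulo two of facial walks of $\VF(G)$, that is, a null-homologous subgraph with even degrees.

\begin{proposition}\label{prop-barrier}
Let $Z$ be a barrier of an embedded graph $G$.
\begin{enumerate}
\item[(i)] The set $V(Z)$ is a transversal, and every transversal contains $V(Z')$ for some barrier $Z'$.
\item[(ii)] The barriers are the sets $Z+C$, where $C$ is a boundary.
\item[(iii)] The nodes of odd degree in $Z$ are the odd faces.
\item[(iv)] Suppose that a cycle of $G$ meets $V(Z)$ in $r$ vertices, each of degree two in $Z$, and crosses $Z$ at each of them. Then its parity is that of $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
All half-edges at a vertex outside $V(Z)$ have the same label. Following the labels around a cycle gives (iv) and the first part of (i).
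Following them around a vertex or a face gives (iii).
If $X$ is a transversal, then the vertices of $G\setminus X$ can be labelled so that exactly the odd edges have ends with different labels.
Passing these labels to the half-edges and extending to the remaining half-edges gives $Z'$.
Finally, changing both labels of one edge of $G$ adds the corresponding facial walk of $\VF(G)$ to the barrier, which gives (ii).
\end{proof}

A set of edges of $\VF(G)$ is {\em independent} if it contains no nonempty boundary.
This is linear independence modulo boundaries. Hence, if an edge set contains a barrier, so does each of its maximal independent subsets.
The cycle space of an independent set injects into the homology of $\Sigma$, so its dimension, the {\em cycle rank}, is at most $2g(G)$.
A maximal independent subset of $\VF(G)$ is connected, has cycle rank $2g(G)$, and its complement in $\Sigma$ is an open disc.

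\section{Graphs with no two disjoint odd cycles}

The extremal examples are projective. The {\em face-width} of a graph drawn in the projective plane is the least number of points in which a noncontractible closed curve meets it.
Call a signed graph {\em projective} if it can be drawn there so that its odd cycles are exactly the noncontractible ones.
Then $\nu\le1$. Moreover, $\tau$ equals the face-width, since a subgraph has no noncontractible cycle if and only if some noncontractible curve avoids it.
We use two known results.

\begin{theorem}[\cite{FHRR}]\label{thm-fhrr}
A graph drawn in the projective plane with face-width $r\ge3$ has orientable genus $\lfloor r/2\rfloor$.
\end{theorem}

\begin{theorem}[\cite{Sl}, see also~\cite{CP}]\label{thm-slilaty}
Let $G$ be a connected signed graph with $\nu(G)=1$ and $\tau(G)\ge2$.
Then $G$ is projective, or it is equivalent to $K_5$ with all edges odd, up to parallel edges and even loops,
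or it is a $1$-, $2$- or $3$-sum of a signed graph with no two disjoint odd cycles and a signed graph with no odd cycle that has at least $2$, $3$ or $5$ vertices, respectively.
\end{theorem}

In the last case, $G$ has a nonempty connected set $W$ of vertices with at most three neighbors outside $W$ such that the edges incident with $W$ contain no odd cycle.
This is all we need about sums.

\begin{proposition}\label{prop-lower}
For every $g\ge1$, some subcubic graph $G$ of orientable genus $g$ has $\nu(G)=\nu_e(G)=1$ and $\tau_e(G)\ge\tau(G)=2g+1$.
\end{proposition}

\begin{proof}
Take a cubic projective signed graph of large face-width. Deleting an edge lowers the face-width by at most one,
so some subgraph has face-width $2g+1$. Its genus is $g$ by Theorem~\ref{thm-fhrr}.
In a subcubic graph, edge-disjoint cycles are vertex-disjoint.
\end{proof}

\begin{lemma}\label{lm-one}
If $G$ embeds in the orientable surface of genus $g\ge1$ and $\nu(G)=1$, then $\tau(G)\le2g+1$.
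\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. It is connected and $\tau(G)\ge4$, so it is not the exceptional $K_5$.
It is not projective, since its face-width would be at least $2g+2$, contrary to Theorem~\ref{thm-fhrr}.
So there is a set $W$ as above; let $S$ be its set of neighbors outside $W$.
By switching (changing the parities of all edges of a cut) we may make the edges incident with $W$ even.
Let $G'$ arise by deleting $W$ and adding an even edge between any two vertices of $S$.
It embeds in the same surface, since it can be obtained by contracting $W$ and replacing the resulting star by a clique on at most three vertices.

Every odd cycle of $G$ yields an odd closed walk of $G'$ on a subset of its vertices, so $\tau(G')\ge\tau(G)$.
Of two disjoint odd cycles in $G'$, at most one uses added edges, and these form a path that can be rerouted through $W$.
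So $\nu(G')=1$, and $G'$ is a smaller counterexample.
\end{proof}

\section{Graphs with few odd faces}

In this section we bound $\tau$ in terms of the genus and the number of odd faces. The odd cycles will be obtained as level sets.

\begin{lemma}\label{lm-level}
Let $G$ be an embedded graph and $\delta$ an integer function on the nodes of $\VF(G)$ that changes by at most one along each edge.
If the number of odd faces with $\delta\le2j$ is odd, then $G$ has an odd cycle all of whose vertices satisfy $\delta\in\{2j,2j+1\}$.
\end{lemma}

\begin{proof}
The edges of $G$ having a face with $\delta\le2j$ on exactly one side form a subgraph with even degrees and an odd number of odd edges.
It contains an odd cycle. Each of its vertices is incident with a face with $\delta\le2j$ and a face with $\delta\ge2j+1$.
\end{proof}

\begin{lemma}\label{lm-path}
If an embedded graph $G$ has an odd face, then two odd faces are joined in $\VF(G)$ by a path with at most $\nu(G)$ vertices and with all inner faces even.
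\end{lemma}

\begin{proof}
Let $\delta$ be the distance in $\VF(G)$ from an odd face, and let the nearest other odd face be at distance $2k$.
Lemma~\ref{lm-level} with $j=0,\ldots,k-1$ gives $k$ disjoint odd cycles.
\end{proof}

If all faces are even, then the parity of a closed walk of $G$ depends only on its homology class.
So every closed curve in $\Sigma$, and in particular every noose, has a parity.

\begin{lemma}\label{lm-noose}
Let $G$ be an embedded graph with an odd cycle and no odd face. Then $G$ has an even nonseparating noose of length at most $2\nu(G)+1$,
and of length at most $2\nu(G)$ if $G$ is subcubic.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a shortest odd closed walk of $\VF(G)$. It is a nonseparating noose.
Cutting $\Sigma$ along $\Gamma$ turns $\VF(G)$ into a connected graph $R$ with two copies $\Gamma_1$ and $\Gamma_2$ of $\Gamma$.
Let $P$ be a shortest path of $R$ between them and $\ell$ its number of edges.
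In $\Sigma$, the ends of $P$ divide $\Gamma$ into two arcs, one of them possibly trivial.
One arc forms an odd closed walk with $P$, and the other forms an even noose $\beta$.
The odd walk is not shorter than $\Gamma$, so the arc in $\beta$ has at most $\ell$ edges.
Thus $\beta$ has length at most $\ell$. It is nonseparating because it crosses $\Gamma$ once.

It remains to bound $\ell$. Let $G'$ be obtained by cutting $G$ along $\Gamma$. Its only odd faces are the new faces $f_1$ and $f_2$, at $\Gamma_1$ and $\Gamma_2$.
Put $\delta(f_1)=0$ and $\delta(f_2)=\ell$. For any other node of $\VF(G')$, let $\delta$ be the minimum of $\ell$ and the distance from $\Gamma_1$ in $R$.
A vertex incident with $f_i$ is within distance one of $\Gamma_i$, so Lemma~\ref{lm-level} applies.
It gives disjoint odd cycles $C_j$ of $G'$ for $0\le j<\ell/2$, and the image of each in $G$ contains an odd cycle.

Two images can meet only in a vertex of $\Gamma$. Its copies have $\delta=0$ and $\delta=\ell$, so this happens only if
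$\ell$ is odd, the cycles are the first and the last, and the vertex has degree at least four.
Therefore $\nu(G)\ge\lfloor\ell/2\rfloor$, and $\nu(G)\ge\lceil\ell/2\rceil$ if $G$ is subcubic.
\end{proof}

For an embedded graph $G$ with $t$ odd faces, put $\varphi(G)=2g(G)+t/2$.

\begin{theorem}\label{thm-few}
If $H$ is a subgraph of an embedded graph $G$, then $\tau(H)\le\varphi(G)\nu(H)+g(G)$.
If $H$ is subcubic, then $\tau(H)\le\varphi(G)\nu(H)$.
\end{theorem}

\begin{proof}
We first check that deleting an edge and passing to a component does not increase $\varphi$.
If the edge lies on two different faces, they are joined, the genus is unchanged and $t$ does not grow.
If it lies twice on one face and is not a bridge, the genus drops by one and $t$ grows by at most two.
If it is a bridge, each component has only one new face, so it has at most $t+1$ odd faces, and hence at most $t$ by parity.
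Consequently, every component $H'$ of $H$ satisfies $\varphi(H')\le\varphi(G)$.

We use induction on the number of vertices of $H$. By the previous paragraph we may treat the components separately and assume that $H=G$.
We may also assume that $G$ has an odd cycle.
If $G$ has an odd face, let $X$ be the vertex set of the path from Lemma~\ref{lm-path} and obtain $G'$ by merging along it.
Then $|X|\le\nu(G)$, $\varphi(G')=\varphi(G)-1$ and $g(G')=g(G)$.
Otherwise, let $X$ be the vertex set of the noose from Lemma~\ref{lm-noose} and obtain $G'$ by cutting along it.
The noose is even, so $\varphi(G')=\varphi(G)-2$ and $g(G')=g(G)-1$.
In both cases, induction applied to the subgraph $G\setminus X$ of $G'$ gives the two bounds.
\end{proof}

The term $g(G)$ cannot be omitted in general: $K_5$ quadrangulates the torus and has $\nu=1$ and $\tau=3$.

\section{Graphs with deadly faces}

We next show that many disjoint odd faces can be removed at once at a small price.
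Let $D$ be a set of faces that includes all odd faces; following~\cite{KSS}, we call its members {\em deadly}.

\begin{lemma}\label{lm-deadly}
Let $G$ be an embedded graph of genus $g$ with a nonempty set $D$ of deadly faces, and let $U$ be the set of vertices incident with them.
There are an independent set $B$ and a barrier $Z\subseteq B$ such that $V(B)=V(Z)$, no node outside $D$ has degree one in $B$, and the transversal $X=V(Z)$ satisfies
$$|X\setminus U|\le\tau(G\setminus U)\qquad\mbox{and}\qquad|X\cap U|\le\sum_{f\in D}\deg_B(f)\le2|D|+4g-2.$$
\end{lemma}

\begin{proof}
Let $X'$ be a minimum transversal of $G\setminus U$. For each $u\in U$, choose an edge $e_u$ of $\VF(G)$ from $u$ to a deadly face.
These edges form a forest. Extend it to a maximal independent subset of the edges incident with $X'\cup U$.
Since $X'\cup U$ is a transversal of $G$, this subset contains a barrier $Z$.
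Let $B$ consist of $Z$ and the edges $e_u$ with $u\in V(Z)\cap U$.
By Proposition~\ref{prop-barrier}(iii), every node of $B$ outside $D$ has degree at least two.

Only the last inequality needs proof, and we may assume that $B\ne\emptyset$.
If $B$ has cycle rank $\rho$ and $\kappa$ components, then
\begin{equation}\label{eq-deg}
\sum_{z}(\deg_B(z)-2)=2(\rho-\kappa),
\end{equation}
where $z$ ranges over the nodes of $B$. The right side is at most $4g-2$, and the terms with $z\notin D$ are non-negative.
\end{proof}

To keep $D$ small we need the following form of the greedy step of~\cite{KSS}; see also~\cite{STV}.

\begin{lemma}\label{lm-five}
Let $Q$ be a planar bipartite graph with parts $F\ne\emptyset$ and $V$. Some $f\in F$ has a set $Y$ of at most five neighbors such that
every other member of $F$ with a neighbor in common with $f$ has a neighbor in $Y$.
\end{lemma}

\begin{proof}
Make $Q$ simple. Delete, one at a time, members of $V$ that have degree at most one or whose neighborhood lies in that of another member of $V$.
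It suffices to find $f\in F$ of degree at most five in what remains. Suppose there is none, and draw one component in the plane.
Give each angle of a region of length $l$ the weight $1/2-1/l$. Give each node the charge one minus the total weight of its angles.
The charges sum to two by Euler's formula.

A member of $V$ of degree two lies on no region of length four, as it would have been deleted. So its angles weigh at least $1/3$; let it send $1/6$ to each neighbor.
All angles weigh at least $1/4$; let each member of $V$ of degree three send $1/12$ to each neighbor.
Now no member of $V$ has positive charge. For each edge at $f\in F$, the mean weight of the two angles beside it exceeds the amount received along it by at least $1/6$.
So $f$ has charge at most $1-\deg(f)/6\le0$, a contradiction.
\end{proof}

These lemmas give the bound for arbitrary degrees.

\begin{theorem}\label{thm-vertex}
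If a signed graph $G$ embeds in the orientable surface of genus $g$, then $\tau(G)\le(2g+7)\nu(G)+g$.
Moreover, $\tau(G)\le(5g/2+7)\nu(G)$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample to the first inequality with the fewest vertices, and write $\nu=\nu(G)$.
It is connected, and we may assume that it is an embedded graph of genus $g$.
It has no nonseparating noose of length at most $2\nu+1$, since we could delete its vertices and use the bound for genus $g-1$.
By Lemma~\ref{lm-noose}, $G$ has an odd face. Let $\alpha\le\nu$ be the largest number of vertex-disjoint odd faces and $U$ the set of vertices incident with odd faces.
Note that $\nu(G\setminus U)\le\nu-\alpha$.

Let $Q$ be the subgraph of $\VF(G)$ induced by the vertices and the odd faces. Suppose that $Q$ has a nonseparating cycle, and let a shortest one have $k$ faces.
If two non-consecutive faces on it shared a vertex, the cycle would be the sum of two shorter closed walks of $Q$, one of them with nonzero class.
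Hence $\lfloor k/2\rfloor\le\alpha$ and $k\le2\nu+1$, which we have excluded. So $Q$ is planar.

Choose a face by Lemma~\ref{lm-five}, discard it together with the odd faces meeting it, and repeat on the remaining odd faces.
This gives vertex-disjoint odd faces $f_1,\ldots,f_p$, where $p\le\alpha$, and a set $Y$ of at most $5p$ vertices on them such that
every other odd face shares a vertex of $Y$ with some $f_i$. Choose one such vertex for each of these faces, and merge along the resulting trees.
In the new graph $G'$, the odd faces of $G$ have become $p$ faces, which we declare deadly.
Deleting their vertices from $G'$ leaves $G\setminus U$. Also, $G\setminus Y$ is a subgraph of $G'$.

If $\alpha=1$, then $G'$ has at most one odd face, hence none, and Theorem~\ref{thm-few} gives $\tau(G)\le5+2g\nu+g$.
If $\alpha\ge2$, then Lemma~\ref{lm-deadly} applied to $G'$ gives
$$\tau(G)\le5p+\tau(G\setminus U)+2p+4g\le(2g+7)(\nu-\alpha)+g+7\alpha+2g\alpha.$$
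Both contradict the choice of $G$.
The second inequality follows from the first unless $\nu(G)=1$ and $g\ge1$, and then it follows from Lemma~\ref{lm-one}.
\end{proof}

\section{Routing across a barrier}

When only two odd faces are disjoint, Lemma~\ref{lm-deadly} misses the factor $2g+1$ by an additive constant.
We show that a barrier causing such a loss provides an extra odd cycle.
The tool is the theorem of Robertson and Seymour on paths in a disc.
Two points on the boundary of a disc {\em separate} a pair of other boundary points if their removal leaves the members of the pair on different arcs.

\begin{theorem}[\cite{RS}]\label{thm-disc}
Let $H$ be drawn in a closed disc so that it meets the boundary only in distinct vertices, grouped into pairs none of which separates another.
Consider the arcs that join two boundary points through the interior and meet $H$ only in vertices.
If each of them has at least as many vertices in its interior as there are pairs separated by its ends, then the pairs can be joined by vertex-disjoint paths of $H$.
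\end{theorem}

\begin{lemma}\label{lm-route}
For every positive integer $c$ there is $g_1$ with the following property.
Let $G$ be an embedded graph of genus $g\ge g_1$, let $k\ge2$ be an integer, and let $D$ be a set of at most $c$ faces.
Let $B$ be an independent set containing a barrier $Z$, with $V(B)=V(Z)=X$. Suppose that
\begin{description}
\item[(a)] no node outside $D$ has degree one in $B$, and $\sum_{f\in D}\deg_B(f)\ge4g$;
\item[(b)] $2gk\le|X|\le\tau(G)+c$.
\end{description}
Then $\nu(G)\ge k+1$.
\end{lemma}

\begin{proof}
We write $O(1)$ for quantities bounded in terms of $c$ alone. Put $m=k+1$ and $w=\lceil2m/3\rceil$.
Since $k\ge2$, we have $w\le k$ and $w-1\le5k/6$.

\medskip\noindent{\bf The disc.}
Let $B$ have cycle rank $\rho\le2g$ and $\kappa$ components. By (a) and~(\ref{eq-deg}),
$$2(2g-\rho)+2\kappa+\sum_{z\notin D}(\deg_B(z)-2)\le2c,$$
where $z$ ranges over nodes of $B$ and all terms are non-negative.
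Among the edge sets of $\VF(G)$ that contain $B$ and whose complement in $\Sigma$ is an open disc, let $B^+$ be one with the fewest edges.
Call the edges of $B^+\setminus B$ {\em new}. By minimality, no node outside $B$ has degree one in $B^+$.
Contracting each component of $B$ in $B^+$ leaves a graph of cycle rank $2g-\rho$ in which at most $\kappa$ nodes have degree less than two.
So the new edges form $b=O(1)$ {\em new paths}, possibly closed, whose inner nodes lie outside $B$ and have degree two in $B^+$.

Call a node of $B^+$ {\em special} if it is in $D$, has degree other than two, or is an end of a new path.
There are $O(1)$ special nodes, and they divide $B^+$ into $2g+O(1)$ paths.
A {\em segment} is a set of $w$ non-special vertices of $X$ that are consecutive on one of these paths.
Each of its vertices has degree two in both $B^+$ and $Z$. By (b), we can fix a family of pairwise disjoint segments of size at least
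$$\frac{2gk-O(1)-(w-1)(2g+O(1))}{w}\ge\frac g3-O(1).$$

Cut $\Sigma$ along $B^+$ to obtain a closed disc $\Delta$. Every vertex $x$ of a segment has two copies $x'$ and $x''$ on the boundary.
Since $\Sigma$ is orientable, the two copies of a segment are traversed in opposite directions.
Removing the interiors of the copies of the new paths from the boundary leaves $O(1)$ {\em old arcs}.
We order the boundary linearly, starting at an end of an old arc.
If $b=0$, we start at a special node and regard the whole boundary as one old arc.

A {\em chord} is a path $P$ of the cut graph $\VF(G)$ that joins two distinct boundary nodes through the interior of $\Delta$.
Let $s(P)$ be the number of its vertices in the interior. Then $P$ has at most $2s(P)+2$ edges.
It {\em separates} a pair if its ends do, and it separates a vertex $x$ of a segment if it separates $\{x',x''\}$.
It {\em touches} $x$ if it separates $x$ or ends at $x'$ or $x''$.

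\medskip\noindent{\bf Claim 1.}
{\em Consider disjoint pairs of boundary copies of vertices, none separating another. If every chord $P$ separates at most $s(P)$ pairs,
then the pairs are joined by disjoint paths of the cut graph $G$ whose inner vertices lie in the interior of $\Delta$.}

Delete the boundary vertices that are in no pair, and consider an arc as in Theorem~\ref{thm-disc}.
Wherever it crosses a deleted edge, slide it to a deleted end of that edge.
If an end of the arc lies inside a copy of an edge of $B^+$, slide it to the face at the end of that edge.
The arc now follows a walk of the cut graph $\VF(G)$ with the same interior vertices, and the boundary nodes met on the way belong to no pair.
Split the walk at these nodes and shorten the pieces to chords. Every pair separated by the arc is separated by one of these chords.
So Theorem~\ref{thm-disc} applies, and the claim follows.

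\medskip
For a chord $P$, let $C(P)$ be the sum modulo two of the edges of $P$ and of a boundary arc between its ends.
It is a boundary. An edge of $B^+$ lies in $C(P)$ exactly when its two copies are on different sides of $P$.
Thus $C(P)$ contains both edges of $Z$ at each vertex separated by $P$, and no edge at a segment vertex that $P$ does not touch.

The ends of $P$ divide the new paths into at most $b+2$ pieces, each contained in $C(P)$ or edge-disjoint from it.
If a piece $J$ is contained in $C(P)$, then the complement of $(B^+\cup P)\setminus J$ consists of the two sides of $P$ glued along $J$, so it is an open disc.
The choice of $B^+$ yields
\begin{equation}\label{eq-piece}
|J|\le|P|\le2s(P)+2.
\end{equation}

\noindent{\bf Claim 2.}
{\em Every chord $P$ separates at most $K(s(P)+1)$ vertices of segments, where $K=c+2b+6$.}

The barrier $Z+C(P)$ avoids the separated vertices. By~(\ref{eq-piece}), it has at most $s(P)+2+(b+2)(2s(P)+2)$ vertices outside $X$.
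It has at least $\tau(G)\ge|X|-c$ vertices in total. The claim follows.

\medskip\noindent{\bf Claim 3.}
{\em Let $P_1,\ldots,P_r$ be chords and $X_1,\ldots,X_r$ sets of vertices of segments. Suppose that $|X_i|>s(P_i)$, that $P_i$ separates all of $X_i$,
and that $P_i$ touches no vertex of $X_j$ for $j\ne i$.
If the ends of each $P_i$ are joined by a boundary arc with no new edge, then $r\le c$.
If each $P_i$ has $s(P_i)\le1$ and an end at a node of $B$, then $r\le c+10b$.}

The sets $X_i$ are disjoint, and the barrier $Z+\sum_iC(P_i)$ avoids them.
Its vertices outside $X$ are interior vertices of the chords and some number $a$ of vertices of new paths.
So $|X|-c\le|X|-r+a$, that is, $r\le c+a$. In the first case $a=0$.
In the second case, at most one end of $P_i$ is an inner node of a new path. If there is such an end, one of the two pieces at it lies in $C(P_i)$.
Every piece in $C(P_i)$ contains an end of its new path, and it has at most four edges by~(\ref{eq-piece}).
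So the $a$ vertices are within distance four of the ends of the new paths, and $a\le10b$. This proves the claim.

\medskip
Put $L=5K$. By Claim 2, a chord with $s(P)<3m$ separates at most $L$ whole segments.
Put $M=2L+7$, $N=4(c+10b)+6K$ and $n=(N+1)M$. These numbers are $O(1)$.
For a segment $\sigma$, let $\sigma'$ and $\sigma''$ be its first and second copy.
If $g_1$ is large, the pigeonhole principle and Ramsey's theorem give segments $\sigma_1,\ldots,\sigma_n$ such that
all $\sigma_i'$ lie on one old arc, all $\sigma_i''$ lie on one old arc, and the copies appear in one of the orders
$$\sigma_1'\cdots\sigma_n'\,\sigma_1''\cdots\sigma_n'',\qquad
\sigma_1'\cdots\sigma_n'\,\sigma_n''\cdots\sigma_1'',\qquad
\sigma_1'\sigma_1''\,\sigma_2'\sigma_2''\cdots\sigma_n'\sigma_n''.$$
The $N$ segments $\sigma_M,\sigma_{2M},\ldots,\sigma_{NM}$ are called {\em chosen}.

\medskip\noindent{\bf The first order.}
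The two {\em windows} of a chosen segment $\sigma_i$ are the arcs from $\sigma'_{i-L-3}$ to $\sigma'_{i+L+3}$ and from $\sigma''_{i-L-3}$ to $\sigma''_{i+L+3}$, inclusive.
The windows are pairwise disjoint and contain no new edge.
Let $P$ be a chord with $s(P)<3m$. Of the two boundary arcs between its ends, let $A(P)$ be one with the smaller number $p$ of the $2n$ copies wholly in its interior.
Then $p\le n$, so $P$ separates at least $p-2$ whole segments, and $p\le L+2$.
Hence, if the interior of $A(P)$ meets a copy of a chosen segment, then $A(P)$ lies in the window of that copy.

Call a chosen segment {\em narrow} if some such chord $P$, with $A(P)$ in one of its windows, separates more than $s(P)$ of its vertices.
By Claim 3, at most $c$ chosen segments are narrow. Take six that are not, in their order.
Write $m=k_1+k_2+k_3$ with $k_j\in\{\lfloor m/3\rfloor,\lceil m/3\rceil\}$. Then $k_j\le w$ and $m-k_j\le w$.
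For $j=1,2,3$, let $Y_j$ consist of $k_j$ vertices of the $(2j-1)$-th and $m-k_j$ vertices of the $2j$-th of the six segments.

The copies of these sets appear in the order $Y_1',Y_2',Y_3',Y_1'',Y_2'',Y_3''$.
Number the elements of each by $1,\ldots,m$ along the boundary, and compute modulo $m$.
In $Y_j''$ the two segments keep their order while each is reversed. So element $i$ of $Y_j'$ and element $k_j+1-i$ of $Y_j''$ are copies of the same vertex.
Pair element $i$ of $Y_1'$, $Y_3'$ and $Y_2''$ with element $1-i$ of $Y_2'$, $Y_1''$ and $Y_3''$, respectively.
None of these $3m$ pairs separates another.

Let $P$ be a chord with $s(P)<3m$ that separates some of the pairs. Each of them has a member in the interior of $A(P)$.
So $A(P)$ lies in a window of one of the six segments, and these members are copies of distinct vertices of that segment separated by $P$.
The segment is not narrow, so $P$ separates at most $s(P)$ pairs. Thus Claim 1 provides disjoint paths joining all the pairs.

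Start at element $i$ of $Y_1'$, and alternately follow a path and pass to the other copy of the vertex reached.
The elements visited are
$$\begin{array}{ccccccc}
Y_1'&Y_2'&Y_2''&Y_3''&Y_3'&Y_1''&Y_1'\\
i&1-i&k_2+i&1-k_2-i&k_2+k_3+i&1-k_2-k_3-i&m+i.
\end{array}$$
We return to the starting point. So the paths form $m$ disjoint cycles of $G$, each crossing $Z$ at exactly three vertices.
They are odd by Proposition~\ref{prop-barrier}(iv).

\medskip\noindent{\bf The second and the third order.}
Now none of the pairs $\{x',x''\}$ with $x\in\sigma_1\cup\cdots\cup\sigma_n$ separates another.
Let $P$ be a chord with $s(P)<m$ that touches a chosen segment. The pairs of one segment are nested, so the vertices that $P$ separates in it are consecutive.
We also claim that $P$ touches at most two chosen segments and has an end at a node of $B$.
In the third order, $P$ can touch $\sigma_i$ only if it has an end on the arc from $\sigma_i'$ to $\sigma_i''$. For chosen segments, these arcs are disjoint and contain no new edge.
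In the second order, all the pairs are nested. If $P$ touched two chosen segments, it would separate the at least $M-1>L$ segments between them.
If it had no end on the old arcs containing the copies, it would separate all $n$ segments or touch none.

In each chosen segment {\em select} every $4K$-th vertex, starting with the first. This selects at least $w/(4K)$ vertices in each.
Suppose that a chord $P$ with $s(P)<m$ separates $j>s(P)$ selected vertices.
If $j\ge2$, it separates more than $4K(j-2)$ vertices in all, so Claim 2 gives $4(j-2)<s(P)+1\le j$.
Hence $j\le2$ and $s(P)\le1$.

Initially, all chosen segments are {\em alive}. As long as some chord $P$ with $s(P)<m$ separates more than $s(P)$ selected vertices of alive segments,
record $P$ with the set of these vertices, and discard the alive segments that it touches.
A recorded chord touches no set recorded later. It touches at most one set recorded earlier, since it touches at most two chosen segments and one of them is alive.
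So the relation of touching defines a forest on the records, and at least half of the records are pairwise unrelated.
By Claim 3, there are at most $2(c+10b)$ records.

At least $6K$ segments therefore stay alive, and they contain at least $3w/2\ge m$ selected vertices. Take $m$ of these.
No chord $P$ separates more than $s(P)$ of them, so Claim 1 joins $x'$ to $x''$ for all of them by disjoint paths.
These paths form $m$ disjoint cycles of $G$, each crossing $Z$ once. They are odd, and the proof is complete.
\end{proof}

\section{Main result}

We first treat vertex transversals of subcubic graphs and then pass to edges.

\begin{theorem}\label{thm-main}
There is $g_0$ such that, for every $g\ge g_0$, every subcubic signed graph $G$ that embeds in the orientable surface of genus $g$ satisfies $\tau(G)\le(2g+1)\nu(G)$.
\end{theorem}

\begin{proof}
Let $g_1\ge150$ be as in Lemma~\ref{lm-route} for $c=24$, and put
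$$\lambda(g)=\max\{2g+1,\;\tfrac32(g+g_1)+7\}.$$
We prove $\tau(G)\le\lambda(g)\nu(G)$ for all $g$. This suffices, since $\lambda(g)=2g+1$ for $g\ge3g_1+12$.

Let $G$ be a counterexample with the fewest vertices. As $\lambda$ is increasing, $G$ is connected, and we may assume that it is an embedded graph of genus $g$.
Write $\lambda=\lambda(g)$ and $\nu=\nu(G)$. Theorem~\ref{thm-vertex} gives $g>g_1$, and Lemma~\ref{lm-one} gives $\nu\ge2$.
There is no nonseparating noose of length at most three, since deleting its vertices would give $\tau(G)\le3+\lambda(g-1)\nu\le\lambda\nu$.

Let $T$ be the set of odd faces, $U$ the set of vertices incident with them, and $\alpha$ the largest number of vertex-disjoint odd faces.
If $\alpha\ge1$, then the choice of $G$ yields
\begin{equation}\label{eq-rest}
\tau(G\setminus U)\le\lambda(\nu-\alpha).
\end{equation}
Let $I$ be the simple graph on $T$ in which two faces are adjacent if they share a vertex. Its independence number is $\alpha$.
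Since $G$ is subcubic, adjacent faces share an edge, so $I$ is drawn in $\Sigma$ as a subgraph of the dual.

Every triangle of $I$ is homotopic to a closed walk of $\VF(G)$ with six edges, so it is separating.
The cycles of the subgraph of $I$ induced by a face $f$ and its neighbors are sums of triangles through $f$. This subgraph is therefore planar.
So the neighbors of $f$ induce an outerplanar, and hence $3$-colorable, graph. Thus $I$ has maximum degree at most $3\alpha$.
We distinguish three cases.
\begin{itemize}
\item {\bf $\alpha\le1$.} There are zero, two or four odd faces, and any two share a vertex.
Merging them in pairs at no more than two vertices gives an embedded graph with no odd face.
By Theorem~\ref{thm-few}, $\tau(G)\le2+2g\nu\le\lambda\nu$.
\item {\bf $\alpha\ge3$.} By Heawood's bound~\cite{MT}, $I$ can be colored with at most $4+\sqrt{12g}$ colors, so $|T|\le(4+\sqrt{12g})\alpha$.
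Since $g\ge150$,
$$2|T|+4g\le\left(8+2\sqrt{12g}+\tfrac43g\right)\alpha\le\lambda\alpha.$$
Lemma~\ref{lm-deadly} with $D=T$ and~(\ref{eq-rest}) give $\tau(G)\le\lambda\nu$.
\item {\bf $\alpha=2$.} Two non-adjacent faces dominate $I$, so $|T|\le14$. Let $B$, $Z$ and $X$ be given by Lemma~\ref{lm-deadly} with $D=T$.
We have $|X|\ge\tau(G)>\lambda\nu\ge2g\nu$, and $|X\setminus U|\le\lambda(\nu-2)$ by~(\ref{eq-rest}). Hence
$$\sum_{f\in T}\deg_B(f)\ge|X\cap U|>2\lambda>4g$$
and
$$|X|\le\lambda(\nu-2)+4g+26\le\lambda\nu+24<\tau(G)+24.$$
Lemma~\ref{lm-route} with $k=\nu$ gives $\nu+1$ disjoint odd cycles.
\end{itemize}
Each case is contradictory, so the theorem holds.
\end{proof}

\begin{corollary}\label{cor-edge}
For every $g\ge g_0$, every signed graph $G$ that embeds in the orientable surface of genus $g$ satisfies $\tau_e(G)\le(2g+1)\nu_e(G)$.
The factor $2g+1$ cannot be replaced by a smaller one, here or in Theorem~\ref{thm-main}.
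\end{corollary}

\begin{proof}
Optimality is Proposition~\ref{prop-lower}. For the bound, we may assume that $G$ is an embedded graph with at least one edge.
Replace each vertex $v$, of degree $d$ say, by a cylindrical wall of even edges.
The wall is a subcubic plane graph made of $d$ disjoint concentric cycles and $d$ disjoint paths, each path meeting each cycle.
Attach the edges at $v$ to the outer ends of the paths in their cyclic order. The resulting graph $G'$ is subcubic and is embedded in the same surface.
Disjoint odd cycles of $G'$ contract to edge-disjoint odd closed trails of $G$, so $\nu(G')\le\nu_e(G)$.

Take a labelling of the half-edges of $G'$ whose barrier $Z$ has $|V(Z)|=\tau(G')$.
Let $a_0$ and $a_1$ be the numbers of half-edges of $G$ at $v$ labelled $0$ and $1$.
The wall of $v$ contains at least $\min\{a_0,a_1\}$ vertices of $V(Z)$.
Otherwise one of its cycles and two of its paths, attached to half-edges with different labels, would avoid $V(Z)$.
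This is impossible, since all half-edges at the vertices of such a connected subgraph of even edges have the same label.

At every vertex of $G$, delete the edges whose half-edges there carry the less frequent label, breaking ties arbitrarily.
At most $\tau(G')$ edges are deleted. Each vertex now sees only one label, so no odd cycle remains.
Hence $\tau_e(G)\le\tau(G')\le(2g+1)\nu(G')\le(2g+1)\nu_e(G)$.
\end{proof}

\end{document}
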